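\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cartan subproduct systems and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
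Let $G$ be a simply connected semisimple compact Lie group, $q>0$ and $\lambda\ne0$ a dominant integral weight. Bhattacharjee, Giselsson and Neshveyev showed, assuming a conjecture on Clebsch--Gordan coefficients, that the Cuntz--Pimsner algebra of the subproduct system of $G_q$-modules $(V_{n\lambda})_{n\ge0}$ is the algebra of functions on a quantized homogeneous space of~$G$. We give a short proof that needs no such assumption. The Fock space is embedded into $L^2(G_q)$, and the isomorphism is obtained by compressing multiplication operators. In an appendix, not used for the main result, we also prove the conjecture.
\end{abstract}


\maketitle

\section*{Introduction}

The Cuntz--Pimsner algebra of a subproduct system of finite dimensional Hilbert spaces \cite{ShS,Vi} is generated by the creation operators on the Fock space, taken modulo the compacts. It is usually hard to compute, because the definition says little about how these operators interact with their adjoints. Symmetry helps, as one sees from the results of Arveson on symmetric subproduct systems~\cite{Ar} and of Habbestad and Neshveyev on the Temperley--Lieb ones~\cite{HN}.

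Bhattacharjee, Giselsson and Neshveyev~\cite{BGN} recently studied the Cartan subproduct systems $(V_{n\lambda})_{n\ge0}$ formed by highest weight modules of a $q$-deformed compact Lie group~$G_q$. Their main result \cite[Theorem~3.11]{BGN} identifies the Cuntz--Pimsner algebra $\OO_{\lambda,q}$, for $q\ge1$, with $C(G^\lambda_q\backslash G_q)$, where $G^\lambda$ is the stabilizer of a highest weight vector. For $q\le1$ one uses a lowest weight vector instead. The result is conditional on a conjecture about Clebsch--Gordan coefficients, which they check for $G=SU(N)$ when $\lambda$ is regular or a multiple of $\omega_1$. From the conjecture and the $R$-matrix they derive commutation relations in $\OO_{\lambda,q}$, then ergodicity of the $G_q$-action and the existence of a character, and finally, by coamenability, an embedding into $C(G_q)$. To find its image they use the classification of irreducible representations of quantized homogeneous spaces and the Stone--Weierstrass theorem for type I C$^*$-algebras.

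In this paper we prove the theorem unconditionally, for all $G$, $q$ and $\lambda\ne0$, and without any of these steps. We construct the isomorphism in the opposite direction. Let $z_i$ be the matrix coefficients of $V_\lambda$ in the row of the highest (for $q\le1$, lowest) weight vector. By the orthogonality relations there is an isometry $W$ of the Fock space onto the Hardy space, that is, the closure in $L^2(G_q)$ of the polynomials in the $z_i$. By the Weyl dimension formula, $W$ intertwines the creation operators $S_i$ with $z_i$ modulo the compacts. The key observation is that the same is then automatically true for the adjoints, because $\sum_iz_iz_i^*=1$ and $\sum_iS_iS_i^*$ differs from $1$ by a rank one projection. Hence $a\mapsto W^*aW$ is a homomorphism modulo the compacts, and it is injective since the Haar state is faithful. That the $z_i$ generate the right algebra follows from the defining relations of the modules $V_{n\lambda}$.

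The use of $L^2(G_q)$ here goes back to Andersson. In~\cite{An1} he realizes the fibers of an equivariant subproduct system by products of matrix coefficients from one row, and asserts that this row generates the Cuntz--Pimsner algebra; gaps in that paper are pointed out in~\cite{BGN}. For $q=1$ the relation between the creation operators and the multiplication operators on the Hardy space, our Lemma~\ref{lem:W}, is in \cite[Section~2.2]{An2}. What we add is that for a suitable choice of the row this relation already forces the theorem. For $q=1$ the commutativity of $\OO_{\lambda,1}$ is also a special case of a theorem of Engli\v s and Eschmeier~\cite{EE}, proved by microlocal methods. Generators of quantized flag manifolds were found by Stokman~\cite{St} using the Stone--Weierstrass theorem, and by Heckenberger and Kolb~\cite{HK} by reduction to $q=1$. We use instead the classical construction of intertwiners behind the multiplicity formula of Parthasarathy, Ranga Rao and Varadarajan~\cite{PRV}; cf.~\cite[Proposition~9.2.2]{Jo} for generators of~$\C[G_q]$.

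\smallskip

Section~\ref{sec:prelim} fixes the notation and states the textbook facts we rely on. The whole proof is in Section~\ref{sec:main}. In Appendix~\ref{appendix} we establish the conjecture of~\cite{BGN}. It plays no role in our proof, but it makes the results of \cite[Section~4]{BGN} on gauge-invariant subalgebras unconditional as well.

\bigskip

\section{Quantum groups and Cartan subproduct systems}\label{sec:prelim}

\subsection{Drinfeld--Jimbo deformations}
Our conventions are those of~\cite{BGN,NT2}. Let $G$ be a simply connected semisimple compact Lie group with complexified Lie algebra $\g$, maximal torus $T$, positive roots $\Delta_+$ and simple roots $\alpha_i$. Let $P_+$ be the set of dominant integral weights, $\rho$ the half-sum of the positive roots and $w_0$ the longest element of the Weyl group. Put $\mu(i)=(\mu,\alpha_i^\vee)$ and $\bar\mu=-w_0\mu$.

For $q>0$, the Hopf $*$-algebra $U_q\g$ has the usual generators $E_i$, $F_i$, $K_i^{\pm1}$. The $K_i$ are group-like, and the coproduct and antipode satisfy
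\begin{align*}
\hat\Delta(E_i)&=E_i\otimes1+K_i\otimes E_i, & \hat S(E_i)&=-K_i^{-1}E_i,\\
\hat\Delta(F_i)&=F_i\otimes K_i^{-1}+1\otimes F_i, & \hat S(F_i)&=-F_iK_i.
\end{align*}
For $q=1$ we take $U\g$ and read $K_i$ as $1$. We have $\hat S^2=\Ad K_{2\rho}^{-1}$, where $K_{2\rho}$ acts by $q^{(\mu,2\rho)}$ on vectors of weight $\mu$. The unital subalgebras generated by the $E_i$ and by the $F_i$ are denoted by $U_q\n_+$ and $U_q\n_-$.

By a module we mean a finite dimensional $U_q\g$-module $V$ that is the sum of its integral weight spaces $V(\mu)$. Modules are unitarizable, hence semisimple, and we equip them with invariant scalar products, linear in the first variable. In the simple module $V_\mu$ with highest weight $\mu\in P_+$ we fix unit highest and lowest weight vectors $\xi_\mu$ and $\zeta_\mu$. The dual module $V_\mu^*$ is isomorphic to $V_{\bar\mu}$, and $\wt(\zeta_{\bar\mu})=-\mu$. We need the following two facts, see \cite[Section~10.1]{CP} and \cite[4.3.6]{Jo}, and \cite[Sections~21.4 and~24.3]{Hu} for $q=1$.

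\begin{enumerate}
\item[(A)] \emph{Defining relations.} The annihilator of $\xi_\mu$ in $U_q\n_-$ is the left ideal generated by the elements $F_i^{\mu(i)+1}$.
\item[(B)] \emph{Weyl's formula.} The trace $\dim_qV_\mu$ of $K_{2\rho}$ on $V_\mu$ equals
$$
\prod_{\alpha\in\Delta_+}\frac{[(\mu+\rho,\alpha)]_q}{[(\rho,\alpha)]_q},\qquad\text{where}\quad [x]_q=\frac{q^x-q^{-x}}{q-q^{-1}},\quad [x]_1=x.
$$
\end{enumerate}

\subsection{Matrix coefficients}
The functionals $C_{\xi,\eta}=(\cdot\,\eta,\xi)$ on $U_q\g$, for vectors $\xi,\eta$ in a module~$V$, span the Hopf $*$-algebra $\C[G_q]$. If $(\eta_i)_i$ is an orthonormal basis in $V$, then
\begin{gather}
C_{\xi,\eta}C_{\xi',\eta'}=C_{\xi\otimes\xi',\eta\otimes\eta'},\qquad C_{\xi,\eta}^*=(\hat S(\cdot)\xi,\eta),\label{eq:prod}\\
\Delta(C_{\xi,\eta})=\sum_iC_{\xi,\eta_i}\otimes C_{\eta_i,\eta},\qquad \sum_iC_{\xi,\eta_i}C_{\xi,\eta_i}^*=\|\xi\|^21.\label{eq:coprod}
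\end{gather}
Let $h$ be the Haar state, $L^2(G_q)\supset\C[G_q]$ its GNS-space, and $C(G_q)$ the norm closure of $\C[G_q]$ acting on $L^2(G_q)$ by left multiplication. From the theory of compact quantum groups we need two more facts, see \cite[Chapter~1 and Section~2.4]{NT2}.

\begin{enumerate}
\item[(C)] \emph{Haar state.} The state $h$ is faithful on $C(G_q)$, and $(\iota\otimes h)\Delta(a)=h(a)1$.
\item[(D)] \emph{Orthogonality relations.} Matrix coefficients of nonisomorphic simple modules are orthogonal in $L^2(G_q)$. For a unit weight vector $\xi\in V_\mu$ and any $\eta,\eta'\in V_\mu$,
$$
h(C_{\xi,\eta'}^*C_{\xi,\eta})=\frac{q^{(\wt(\xi),2\rho)}}{\dim_qV_\mu}\,(\eta,\eta').
$$
\end{enumerate}

For a vector $\xi$ in a module $V$, consider the space $\M(\xi)=\{C_{\xi,\eta}:\eta\in V\}$.

\begin{lemma}\label{lem:rows}
The following properties hold:
\begin{enumerate}
\item[(1)] $\M(\xi\otimes\xi')$ is the linear span of $\M(\xi)\M(\xi')$;
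\item[(2)] $\M(\phi\xi)\subset\M(\xi)$ for every morphism of modules $\phi$;
\item[(3)] $\M(\xi_\mu)^*=\M(\zeta_{\bar\mu})$ for all $\mu\in P_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from~\eqref{eq:prod}, and (2) from $C_{\phi\xi,\eta}=C_{\xi,\phi^*\eta}$. By~\eqref{eq:prod}, the space $\M(\xi_\mu)^*$ consists of the functionals $\omega\mapsto(\omega\psi)(\xi_\mu)$ with $\psi\in V_\mu^*\cong V_{\bar\mu}$. Evaluation at $\xi_\mu$ vanishes on all weight spaces of $V_\mu^*$ except the lowest one, so it is a nonzero multiple of $(\cdot\,,\zeta_{\bar\mu})$. This gives~(3).
\end{proof}

\subsection{Cartan subproduct systems}
From now on we fix $\lambda\in P_+\setminus\{0\}$ and an orthonormal basis $(\eta_i)_i$ of weight vectors in $V_\lambda$. We identify $V_{n\lambda}$ with the submodule of $V_\lambda^{\otimes n}$ generated by $\xi_{n\lambda}=\xi_\lambda^{\otimes n}$ and write $f_n$ for the orthogonal projection onto it. This submodule contains $\zeta_\lambda^{\otimes n}$, which spans the space of vectors of weight $nw_0\lambda$ in $V_\lambda^{\otimes n}$.

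The creation operators on the Fock space $\F=\bigoplus_{n\ge0}V_{n\lambda}$ are given by
$$
S_\eta\zeta=f_{n+1}(\eta\otimes\zeta)\qquad(\eta\in V_\lambda,\ \zeta\in V_{n\lambda}).
$$
Put $S_i=S_{\eta_i}$. As $f_{n+1}\colon V_\lambda\otimes V_{n\lambda}\to V_{(n+1)\lambda}$ is a coisometry, we have
\begin{equation}\label{eq:e0}
\sum_iS_iS_i^*=1-e_0,
\end{equation}
where $e_0$ is the projection onto $V_0=\C$. The unital C$^*$-algebra $\TT_{\lambda,q}$ generated by the $S_i$ contains the compact operators $\K(\F)$, and the Cuntz--Pimsner algebra is
$$
\OO_{\lambda,q}=\TT_{\lambda,q}/\K(\F)\subset\B(\F)/\K(\F).
$$
Let $s_\eta$ and $s_i$ be the classes of $S_\eta$ and $S_i$. Conjugation by the representation of $G_q$ on $\F$ defines an action $\alpha\colon\OO_{\lambda,q}\to\OO_{\lambda,q}\otimes C(G_q)$. Since the $f_n$ are morphisms, it is given by
\begin{equation}\label{eq:action}
\alpha(s_\eta)=\sum_is_i\otimes C_{\eta_i,\eta}.
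\end{equation}

\bigskip

\section{Identification of the Cuntz--Pimsner algebras}\label{sec:main}

\subsection{Generators of quantized homogeneous spaces}
As in~\cite{BGN,NT1}, let $G^\lambda_q$ be the quantum subgroup of $G_q$ whose dual algebra is generated by $\ker\lambda\subset T$ and the elements $E_i$, $F_i$ with $\lambda(i)=0$. The $*$-algebra $\C[G^\lambda_q\backslash G_q]$ of left $G_q^\lambda$-invariant elements of $\C[G_q]$ is spanned by the spaces $\M(w)$ for $G^\lambda_q$-fixed vectors $w$, and $C(G^\lambda_q\backslash G_q)$ is its closure in $C(G_q)$. The characters of $T$ that are trivial on $\ker\lambda$ form the group $\Z\lambda$. Hence the fixed vectors are the sums of weight vectors $w$ such that
\begin{equation}\label{eq:fixed}
\wt(w)\in\Z\lambda\qquad\text{and}\qquad E_iw=F_iw=0\quad\text{whenever}\quad\lambda(i)=0.
\end{equation}

\begin{proposition}[{cf.~\cite[Corollary~3.2]{BGN}}]\label{prop:gen}
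For every $q>0$, the $*$-algebra $\C[G^\lambda_q\backslash G_q]$ is generated by $\M(\xi_\lambda)$, and the $*$-algebra $\C[G^{\bar\lambda}_q\backslash G_q]$ is generated by $\M(\zeta_\lambda)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rows}(3), the second statement is the first one for $\bar\lambda$. The vector $\xi_\lambda$ satisfies~\eqref{eq:fixed}. So we take a module $V$ and a nonzero $w\in V(k\lambda)$ satisfying~\eqref{eq:fixed}, and have to show that $\M(w)$ lies in the $*$-algebra generated by $\M(\xi_\lambda)$.

Choose $n>|k|$ such that $F_i^{n\lambda(i)+1}w=0$ for all $i$. This is possible, since the $F_i$ are nilpotent on $V$ and $F_iw=0$ when $\lambda(i)=0$. By (A) there is a linear map
$$
t\colon V_{n\lambda}\to V,\qquad t(y\xi_{n\lambda})=yw\quad(y\in U_q\n_-).
$$
It commutes with the $F_i$ and shifts weights by $-m\lambda$, where $m=n-k$.

View $\Hom_\C(V_{n\lambda},V)$ as a module with the action $\omega\cdot x=\omega_{(1)}x\hat S(\omega_{(2)})$, so that the evaluation map $\Hom_\C(V_{n\lambda},V)\otimes V_{n\lambda}\to V$ is a morphism. Then $F_i\cdot t=(F_it-tF_i)K_i=0$. Thus $t$ is a lowest weight vector of weight $-m\lambda$, and it generates a copy of $V_{m\bar\lambda}$. Composing the projections onto $V_{m\bar\lambda}$ and $V_{n\lambda}$ with the evaluation, we get a morphism
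$$
V_{\bar\lambda}^{\otimes m}\otimes V_\lambda^{\otimes n}\to V\qquad\text{such that}\qquad \zeta_{\bar\lambda}^{\otimes m}\otimes\xi_\lambda^{\otimes n}\mapsto t(\xi_{n\lambda})=w.
$$
By Lemma~\ref{lem:rows}, $\M(w)$ is therefore contained in the span of $(\M(\xi_\lambda)^*)^m\M(\xi_\lambda)^n$.
\end{proof}

For $q=1$ the functions in $\M(\xi_\lambda)$ are left invariant under the full stabilizer of $\xi_\lambda$ in $G$, so the proposition also shows that this stabilizer equals $G^\lambda_1$.

\subsection{The Fock space as a Hardy space}
To treat all $q$ at once, assume that
\begin{equation}\label{eq:v}
\text{either}\quad q\ge1\ \text{ and }\ v=\xi_\lambda,\qquad\text{or}\quad q\le1\ \text{ and }\ v=\zeta_\lambda.
\end{equation}
For $\zeta\in V_\lambda^{\otimes n}$ put $z_\zeta=C_{v^{\otimes n},\zeta}$, and write $z_i$ for $z_{\eta_i}$. Define
$$
c_n=q^{-n(\wt(v),2\rho)}\dim_qV_{n\lambda}.
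$$
Let $D$ be the operator on $\F$ that is zero on $V_0$ and equals the scalar $(c_n/c_{n+1})^{1/2}$ on $V_{(n+1)\lambda}$.

\begin{lemma}\label{lem:D}
The operator $1-D$ is compact.
\end{lemma}

\begin{proof}
We need $c_n/c_{n+1}\to1$. If $q=1$, then $c_n$ is a nonzero polynomial in $n$ by (B). If $q\ne1$, put $r=\min\{q^2,q^{-2}\}$. As $2\rho=\sum_{\alpha\in\Delta_+}\alpha$ and $(w_0\lambda,\rho)=-(\lambda,\rho)$, in both cases of~\eqref{eq:v} formula (B) gives
\begin{equation}\label{eq:cn}
c_n=\prod_{\alpha\in\Delta_+}\frac{1-r^{(n\lambda+\rho,\alpha)}}{1-r^{(\rho,\alpha)}}.
\end{equation}
This sequence has a finite nonzero limit.
\end{proof}

This is the only place where it matters how $v$ is matched with $q$. With the opposite matching, $c_n/c_{n+1}$ would tend to $r^{2(\lambda,\rho)}<1$.

\begin{lemma}\label{lem:W}
The formula $W\zeta=c_n^{1/2}z_\zeta$ for $\zeta\in V_{n\lambda}$ defines an isometry $W\colon\F\to L^2(G_q)$, and $z_iW=WDS_i$ for all $i$.
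\end{lemma}

\begin{proof}
The modules $V_{n\lambda}$ are pairwise nonisomorphic and $v^{\otimes n}\in V_{n\lambda}$, so $W$ is an isometry by~(D). Since $f_{n+1}$ is a self-adjoint morphism fixing $v^{\otimes(n+1)}$, for $\zeta\in V_{n\lambda}$ we have
$$
z_iz_\zeta=z_{\eta_i\otimes\zeta}=z_{f_{n+1}(\eta_i\otimes\zeta)}=z_{S_i\zeta}.
$$
Multiplying by $c_n^{1/2}$ we get $z_iW\zeta=(c_n/c_{n+1})^{1/2}WS_i\zeta=WDS_i\zeta$.
\end{proof}

The next lemma is the key step. Its proof is a variant of the standard multiplicative domain argument~\cite{Ch}.

\begin{lemma}\label{lem:key}
The operators $z_iW-WS_i$ and $z_i^*W-WS_i^*$ are compact.
\end{lemma}

\begin{proof}
The first operator equals $W(D-1)S_i$, which is compact by Lemma~\ref{lem:D}. Denote the second one by $X_i$. We have $W^*z_iW=DS_i$, and $\sum_iz_iz_i^*=1$ by~\eqref{eq:coprod}. Using~\eqref{eq:e0} and $De_0=0$, we get
$$
\sum_iX_i^*X_i=\sum_i\big(W^*z_iz_i^*W-DS_iS_i^*-S_iS_i^*D+S_iS_i^*\big)=2(1-D)-e_0.
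$$
The right hand side is compact, hence so is every $X_i$.
\end{proof}

\subsection{The isomorphism}
The following is \cite[Theorem~3.11]{BGN} with the hypotheses on Clebsch--Gordan coefficients removed.

\begin{theorem}\label{thm:main}
For every simply connected semisimple compact Lie group $G$ and every $\lambda\in P_+\setminus\{0\}$, there are $G_q$-equivariant isomorphisms
\begin{enumerate}
\item[(1)] $\OO_{\lambda,q}\cong C(G^\lambda_q\backslash G_q)$, $s_\eta\mapsto C_{\xi_\lambda,\eta}$ $(\eta\in V_\lambda)$, for all $q\ge1$;
\item[(2)] $\OO_{\lambda,q}\cong C(G^{\bar\lambda}_q\backslash G_q)$, $s_\eta\mapsto C_{\zeta_\lambda,\eta}$ $(\eta\in V_\lambda)$, for all $0<q\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $v=\xi_\lambda$ in case (1) and $v=\zeta_\lambda$ in case (2). By Proposition~\ref{prop:gen}, the algebra on the right is the C$^*$-algebra $A$ generated by the $z_i$. Consider the linear contraction
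$$
\Phi\colon A\to\B(\F)/\K(\F),\qquad\Phi(a)=W^*aW+\K(\F).
$$
The pairs $(a,x)\in A\oplus\B(\F)$ such that $aW-Wx$ is compact form a unital algebra, because
$$
abW-Wxy=a(bW-Wy)+(aW-Wx)y.
$$
For each such pair $\Phi(a)$ is the class of $x$. By Lemma~\ref{lem:key} this algebra contains $(z_i,S_i)$ and $(z_i^*,S_i^*)$. Hence $\Phi$ maps every noncommutative polynomial in the $z_i,z_i^*$ to the same polynomial in the $s_i,s_i^*$. By continuity, $\Phi$ is a unital $*$-homomorphism of $A$ onto $\OO_{\lambda,q}$, and $\Phi(z_\eta)=s_\eta$ for $\eta\in V_\lambda$.

Comparing~\eqref{eq:coprod} and~\eqref{eq:action} on the generators, we see that $\alpha\Phi=(\Phi\otimes\iota)\Delta$, so $\Phi$ is equivariant. If $\Phi(a)=0$, then
$$
0=(\iota\otimes h)\alpha\Phi(a^*a)=\Phi\big((\iota\otimes h)\Delta(a^*a)\big)=h(a^*a)1.
$$
As $\F$ is infinite dimensional, $1\ne0$ in $\OO_{\lambda,q}$. Therefore $h(a^*a)=0$, and $a=0$ by (C). Thus $\Phi^{-1}$ is the required isomorphism.
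\end{proof}

\bigskip

\appendix
\section{Clebsch--Gordan coefficients for arbitrary weights}\label{appendix}

Here we prove \cite[Conjecture~3.6]{BGN}. We state it for $q\ge1$. The other half, with $q\le1$ and lowest weight vectors, is obtained by applying the isomorphism $G_q\cong G_{q^{-1}}$ that interchanges highest and lowest weight vectors (the Chevalley involution if $q=1$).

Let $\delta$ be the smallest nonzero number among the $(\lambda,\alpha_i)$. Put $\eps_n=q^{-\delta n}$ if $q>1$ and $\eps_n=n^{-1/2}$ if $q=1$. Denote by $P_n$ the projection of $V_{n\lambda}$ onto $\C\xi_{n\lambda}$.

\begin{theorem}
For $q\ge1$ and $\lambda\in P_+\setminus\{0\}$, there is $C>0$ such that for all $n\ge1$ we have:
\begin{enumerate}
\item[(1)] $\|f_{n+1}(\eta\otimes\xi_{n\lambda})\|\le C\eps_n\|\eta\|$ for all $\eta\in V_\lambda$ orthogonal to $\xi_\lambda$;
\item[(2)] $\|x-(1\otimes P_n)x\|\le C\eps_n\|x\|$ for all $x\in V_\lambda\otimes V_{n\lambda}$ killed by every $E_i$.
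\end{enumerate}
\end{theorem}

For (2) we use the Casimir operator, in the spirit of the equation for fusion operators in~\cite{ABRR}. Put $\chi(\mu)=(\mu,\mu+2\rho)$. When $q>1$ we need the following standard properties of the $R$-matrix, see \cite[Section~8.3]{CP} and \cite[Section~2.6]{NT2}.
\begin{itemize}
\item We have $\RR=\RR_0\sum_ka_k\otimes b_k$. Here $\RR_0$ acts on $V(\mu)\otimes V'(\mu')$ by $q^{(\mu,\mu')}$, the elements $a_k\in U_q\n_-$ and $b_k\in U_q\n_+$ have opposite weights, and only finitely many $a_k$ act nontrivially on a given module.
\item If $\Sigma$ is the flip, then $\Sigma\RR\colon V\otimes V'\to V'\otimes V$ is an isomorphism of modules.
\item The operator $\RR^*\RR=\RR_{21}\RR$ acts by $q^{\chi(\nu)-\chi(\lambda)-\chi(\mu)}$ on every copy of $V_\nu$ in $V_\lambda\otimes V_\mu$.
\end{itemize}

\begin{proof}
(1) Take $v=\eta_1=\xi_\lambda$ and put $p_i=q^{(\wt(\eta_i)-\lambda,2\rho)}$. The antipode $\kappa$ of $\C[G_q]$ satisfies $\kappa(C_{\eta_i,v})=z_i^*$ and $\kappa^2(z_i)=p_iz_i$. Applying it to the identity $\sum_i\kappa(z_i)C_{\eta_i,v}=1$, we get $\sum_ip_iz_i^*z_i=1$. Evaluate this in the vector state defined by $W\xi_{n\lambda}$. By Lemma~\ref{lem:W} and the equality $\|S_1\xi_{n\lambda}\|=1$, the result is
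$$
\sum_{i\ne1}p_i\|f_{n+1}(\eta_i\otimes\xi_{n\lambda})\|^2=\frac{c_{n+1}}{c_n}-1.
$$
The right hand side is $O(\eps_n^2)$, by~\eqref{eq:cn} if $q>1$ and because $c_n$ is a polynomial if $q=1$.

\smallskip

(2) For any module $V$ and any $x\in V_\lambda\otimes V$ killed by the $E_i$, the formula for $\hat\Delta(E_i)$ gives $(1\otimes E_i)x=(\hat S(E_i)\otimes1)x$. Hence
\begin{equation}\label{eq:move}
(1\otimes b)x=(\hat S(b)\otimes1)x\qquad\text{for all}\quad b\in U_q\n_+.
\end{equation}

Now let $V=V_{n\lambda}$. As $1\otimes P_n$ preserves weights, we may assume that $x$ is a unit vector of some weight $n\lambda+\gamma$. Write
$$
x=\sum_\beta x_\beta,\qquad x_\beta\in V_\lambda(\gamma+\beta)\otimes V_{n\lambda}(n\lambda-\beta),
$$
so that $x_0=(1\otimes P_n)x$. We have $x_0\ne0$, since otherwise~\eqref{eq:move} would give $(1\otimes P_nb)x=0$ for all $b\in U_q\n_+$, and hence $x=0$. Thus $\gamma$ is a weight of $V_\lambda$, and $\gamma$ and $\beta$ range over finite sets independent of $n$. Moreover, if $\beta\ne0$ and $x_\beta\ne0$, then $(\beta,\lambda)\ge\delta$, because $F_i\xi_{n\lambda}=0$ when $\lambda(i)=0$. It suffices to show that $\|x_\beta\|=O(\eps_n)$ for such $\beta$, uniformly in $x$.

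Assume $q=1$. Choose root vectors $Y_\alpha\in\g_\alpha$ with $(Y_\alpha,Y_\alpha^*)=1$. By the usual formula for the Casimir element, $2\sum_{\alpha\in\Delta_+}Y_\alpha^*Y_\alpha$ acts on $V_{n\lambda}(n\lambda-\beta)$ by $\chi(n\lambda)-\chi(n\lambda-\beta)=2n(\beta,\lambda)+O(1)$. Therefore, by~\eqref{eq:move},
$$
\big(2n(\beta,\lambda)+O(1)\big)\|x_\beta\|^2\le2\sum_{\alpha\in\Delta_+}\|(1\otimes Y_\alpha)x\|^2=2\sum_{\alpha\in\Delta_+}\|(Y_\alpha\otimes1)x\|^2=O(1),
$$
and $\|x_\beta\|=O(n^{-1/2})$.

Assume $q>1$. Consider the weight preserving operator $u=\sum_ka_k\hat S(b_k)$ on $V_\lambda$, a version of the quantum Casimir. By~\eqref{eq:move} we have $\RR y=\RR_0(u\otimes1)y$ for every module $V$ and every $y\in V_\lambda\otimes V$ killed by the $E_i$. If $y\in V_\lambda\otimes V_\lambda^*$ is a nonzero invariant vector, it follows that the nonzero invariant vector $\Sigma\RR y$ lies in $V_\lambda^*\otimes uV_\lambda$. Its second legs span a submodule of $V_\lambda$, so $uV_\lambda=V_\lambda$ and $u$ is invertible. Taking $y=x$ instead, we get
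$$
q^{(\gamma+\beta,n\lambda-\beta)}\|(u\otimes1)x_\beta\|\le\|\RR x\|=q^{(\chi(n\lambda+\gamma)-\chi(\lambda)-\chi(n\lambda))/2}=q^{n(\gamma,\lambda)+O(1)}.
$$
Since $u$ does not depend on $n$, this gives $\|x_\beta\|=O(q^{-n(\beta,\lambda)})=O(\eps_n)$.
\end{proof}

\bigskip

\end{document}
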